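# A short proof of the dichotomy for noncommutative invariants of finite groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ganapathy proved that the invariants of a finite group $G\subset GL(W)$ in the tensor algebra $T(W)$ form a finitely generated twisted commutative algebra exactly when $|G|$ is nonzero in the ground field. In that case the algebra is noetherian and generated in degrees at most $|G|$. We give an elementary, self-contained proof over every field. The main assertion, infinite generation in the modular case, follows by evaluating one explicit multilinear form at one tuple of vectors.

## 1. Introduction

Let $k$ be a field of characteristic $p\ge 0$, let $W$ be a finite-dimensional $k$-vector space, and let $G\subset GL(W)$ be a finite group. Put
$$T=T(W)=\bigoplus_{n\ge0}W^{\otimes n},\qquad A=T^G .$$
The symmetric group $S_n$ acts on $T_n$ and $A_n$ by permuting tensor factors. This makes $T$ and $A$ *twisted commutative algebras* (tcas). To generate a tca, one may use linear combinations, products and these permutations.

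**Theorem** (Ganapathy [Ga, Theorem 1.1], for infinite $k$).

* **(a)** *If $|G|=0$ in $k$, then the tca $A$ is not finitely generated.*
* **(b)** *If $|G|\ne0$ in $k$, then $A$ is generated in degrees at most $|G|$.*
* **(c)** *If $|G|\neq 0$ in $k$, then $A$ is noetherian: every finitely generated $A$-module satisfies the ascending chain condition on submodules.*

**Previous work.** In the non-modular case, Koryukin [Ko] proved finite generation and the chain condition for ideals. Boumova, Drensky, Dzhundrekov and Kassabov [BDDK] proved (a) for the natural representation of a symmetric group.

The only proof of the full theorem that I know is Ganapathy's. It passes to the commutative algebra $\operatorname{Sym}(W\otimes k^\infty)^G$, and for (a) it uses:

1. exactness and monoidality of the Schur functor;
2. the determination of the simple $GL_\infty$-modules killed by that functor;
3. Steinberg's tensor product theorem;
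4. Richman's lower bound for modular vector invariants [R2], together with information about weights extracted from Richman's proofs.

Parts (b) and (c) are deduced there from Fleischmann's extension of Noether's bound [Fl] and from the noetherianity theorem of Sam and Snowden [SS].

**What is new.** The contribution is the proof of (a) in Section 3. It replaces all four ingredients above by a few lines of linear algebra, and its only group-theoretic inputs are the theorems of Cauchy and Lagrange. Richman's theorem becomes a consequence, and the argument extends to finite group schemes (Section 6).

The strategy of bounding the number of factors in a product of invariants goes back to Richman [R1, R2]; see also [KLO, §4]. Working with multilinear forms from the start makes that bound immediate, and the required invariant comes from ordinary interpolation.

The ideas behind (b) and (c) are known. For (b) I use Benson's simplification of Fogarty's argument [Fo], as presented in [Ke, §1], directly on tensors. For (c) I use leading words and Higman's lemma [Hi], as in [Ko, SS]. Both proofs are given in full, including Higman's lemma. Thus Sections 2–5 depend on none of the references.

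## 2. Tensors as multilinear forms

Let $V=W^*$. The action of $G$ on $V$ is faithful, so we regard $G$ as a subgroup of $GL(V)$. Then $T_n$ is the space of $n$-linear forms $f(z_1,\dots,z_n)$ on $V$, and $A_n$ consists of those with
$$f(gz_1,\dots,gz_n)=f(z_1,\dots,z_n)\qquad\text{for all } g\in G.$$
The group $S_n$ permutes the variables, and the product in $T$ multiplies forms in disjoint sets of variables.

Write $[N]=\{1,\dots,N\}$ and $z_I=(z_i)_{i\in I}$. In degree $N\geq 1$, the sub-tca generated by the invariants of degree at most $d$ is spanned by the products
$$f_1(z_{I_1})\cdots f_s(z_{I_s}),\qquad [N]=I_1\sqcup\dots\sqcup I_s,\quad 1\le |I_j|\le d,\quad f_j\in A_{|I_j|}. \tag{1}$$
Each $A_n$ is finite-dimensional. So $A$ is finitely generated if and only if, for some $d\ge1$, these products span $A_N$ for all $N\geq1$.

For any linear forms $\ell_1,\dots,\ell_N$ on $V$, the form
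$$F(z_1,\dots,z_N)=\sum_{g\in G}\ \prod_{i=1}^N\ell_i(gz_i) \tag{2}$$
is invariant. It is the image of $\ell_1\otimes\dots\otimes\ell_N$ under the transfer $\operatorname{Tr}=\sum_{g\in G}g$.

## 3. Proof of (a)

Suppose that $p$ divides $|G|$. Let $Z\subset k^\times$ be the group of scalars in $G$, and put $m=[G:Z]-1$. Since $k^\times$ has no element of order $p$, we have $|Z|\ne0$ in $k$. Part (a) follows at once from the next statement.

**Proposition 1.** *Let $d\ge1$, and let $N>md$ be a multiple of $|Z|$. Then the products (1) do not span $A_N$.*

*Proof.* **Step 1: a vector at which all invariants vanish.** Take $\sigma\in G$ of order $p$. The operator $\sigma-1$ on $V$ is nonzero, and $(\sigma-1)^p=0$. So there are vectors $w$ and $u\ne0$ with $\sigma w=w+u$ and $\sigma u=u$. Every invariant multilinear form $f$ of positive degree satisfies $f(w,u,\dots,u)=f(w+u,u,\dots,u)$. Hence
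$$f(u,\dots,u)=0. \tag{3}$$

**Step 2: an invariant that is nonzero when only $m$ arguments are changed.** Let $g_1,\dots,g_m$ represent the nontrivial cosets of $Z$. Since $g_i$ is not a scalar, there is $v_i\in V$ such that $v_i$ and $g_iv_i$ are linearly independent. Choose linear forms $\ell_i$ with
$$\ell_i(v_i)=1,\qquad \ell_i(g_iv_i)=0\qquad(1\le i\le m).$$
For $m<i\le N$, put $v_i=u$ and choose $\ell_i$ with $\ell_i(u)=1$.

Evaluate the invariant (2) at $(v_1,\dots,v_N)$. If $g\in Zg_i$, the $i$-th factor of the summand indexed by $g$ is zero. Only the scalars remain, so
$$F(v_1,\dots,v_N)=\sum_{\zeta\in Z}\zeta^N=|Z|\ne0 .$$

**Step 3: pigeonhole.** Since $N>md$, each product (1) has more than $m$ factors. One of these factors therefore involves none of $z_1,\dots,z_m$, and by (3) it vanishes at $(v_1,\dots,v_m,u,\dots,u)$. So all the products (1) vanish at this tuple, while $F$ does not. ∎

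## 4. Proof of (b)

Write $G=\{g_1,\dots,g_q\}$, where $q=|G|\neq0$ in $k$. Every $f\in A_N$ equals $q^{-1}\operatorname{Tr}f$, so the forms (2) span $A_N$.

Let $N>q$ and let $F$ be as in (2). For all $g,h\in G$ we have
$$\prod_{i=1}^{q}\bigl(\ell_i(gz_i)-\ell_i(g_ihz_i)\bigr)\prod_{i=q+1}^N\ell_i(gz_i)=0,$$
because $g=g_ih$ for some $i$. Expanding and summing over $g$ and $h$ gives
$$\sum_{I\subseteq[q]}(-1)^{|I|}\Bigl(\sum_{h\in G}\prod_{i\in I}\ell_i(g_ihz_i)\Bigr)\Bigl(\sum_{g\in G}\prod_{i\in[N]\setminus I}\ell_i(gz_i)\Bigr)=0 .$$
The term with $I=\varnothing$ is $qF$. Every other term is a product of two invariants in disjoint sets of variables, each of degree less than $N$. So $A_N$ lies in the sub-tca generated in lower degrees, and (b) follows by induction on $N$. ∎

## 5. Proof of (c)

A *module* over the tca $A$ is a graded left $A$-module $M=\bigoplus_{n\geq0}M_n$, with an action of $S_n$ on each $M_n$, such that the maps $A_a\otimes M_b\to M_{a+b}$ are $S_a\times S_b$-equivariant. Submodules are graded and stable under the groups $S_n$. The same definitions apply to $T$.

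For words $w,w'$, write $w\preceq w'$ if $w'$ is obtained from $w$ by inserting zero or more letters.

**Lemma 2** (Higman). *In every infinite sequence $w_1,w_2,\dots$ of words in a finite alphabet, there are $i<j$ with $w_i\preceq w_j$.*

*Proof* (Nash-Williams [NW]). Call a counterexample *bad*, and suppose one exists. Choose $w_1,w_2,\dots$ successively, each $w_i$ as short as possible subject to $w_1,\dots,w_i$ beginning a bad sequence. The resulting sequence is bad, so no $w_i$ is empty. Infinitely many of its terms start with the same letter $x$, say $w_{i_t}=xw'_t$ with $i_1<i_2<\cdots$.

The sequence $w_1,\dots,w_{i_1-1},w'_1,w'_2,\dots$ is also bad. Indeed, $w_h\preceq w'_t$ implies $w_h\preceq w_{i_t}$, and $w'_s\preceq w'_t$ implies $w_{i_s}\preceq w_{i_t}$. This contradicts the minimality of $w_{i_1}$. ∎

**Reduction to a module of words.** The ascending chain condition passes to quotients and finite sums. So it suffices to treat an $A$-module $M$ generated by a single homogeneous element $\mu$, say of degree $e$.

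Fix a basis $x_1,\dots,x_r$ of $W$, and take new letters $y_1,\dots,y_e$ fixed by $G$. Let $P$ be the span of the words in the $x$'s and $y$'s that contain each $y_j$ exactly once. It is a $T$-module under concatenation, with $S_n$ permuting positions. Sorting the words by the positions of $y_1,\dots,y_e$ gives, for $n\ge e$,
$$P_n^G=\bigoplus_{\pi\in S_n/S_{n-e}}\pi\,(A_{n-e}\,y_1\cdots y_e).$$
Hence $\pi(a\,y_1\cdots y_e)\mapsto\pi(a\mu)$ defines a surjection of $A$-modules $P^G\to M$. It therefore suffices to treat $P^G$.

For an $A$-submodule $L\subseteq P^G$, let $TL$ be the $T$-submodule of $P$ that it generates. This is spanned by the elements $\pi(t\lambda)$, with $t\in T$ and $\lambda\in L$ homogeneous and $\pi$ a permutation. We have
$$\operatorname{Tr}\bigl(\pi(t\lambda)\bigr)=\pi\bigl(\operatorname{Tr}(t)\lambda\bigr)\in L,\qquad \operatorname{Tr}\lambda=|G|\lambda .$$
As $|G|\ne0$ in $k$, it follows that $\operatorname{Tr}(TL)=L$. So an infinite strictly increasing chain in $P^G$ would give a chain $M^1\subsetneq M^2\subsetneq\cdots$ of $T$-submodules of $P$.

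**No such chain exists.** Order the words of each length lexicographically. The *leading word* of a nonzero homogeneous element is the largest word occurring in it. For each $i$, choose a degree in which $M^{i+1}$ and $M^i$ differ. In that degree, choose $f_i\in M^{i+1}\setminus M^i$ with leading word $w_i$ as small as possible, and with leading coefficient $1$.

By Lemma 2, $w_i\preceq w_j$ for some $i<j$. Both words contain each of $y_1,\dots,y_e$ exactly once, so the inserted letters are all $x$'s. Insert these same letters at the same positions in every word of $f_i$, and call the result $f$.

This operation is multiplication by a word in $T$ followed by a permutation, so $f\in M^{i+1}\subseteq M^j$. It preserves the lexicographic order, so $f$ has leading term $w_j$. Then $f_j-f$ lies in $M^{j+1}\setminus M^j$ and has leading word smaller than $w_j$. This contradicts the choice of $f_j$. ∎

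This completes the proof of the Theorem.

## 6. Further consequences of the argument

Nothing in this section is needed for the Theorem.

### 6.1. Richman's theorem

**Corollary 3.** *Suppose that $p$ divides $|G|$ and that the commutative algebra $k[V^n]^G$ is generated in degrees at most $d$, where $d\geq 1$. Then $d\ge n/(|G|-1)$.*

*Proof.* We may take the generators to be multihomogeneous. For $1\le N\le n$, the component of $k[V^n]^G$ of multidegree $(1^N,0^{n-N})$ is $A_N$, so $A_N$ is spanned by the products (1). By Proposition 1, the largest multiple of $|Z|$ not exceeding $n$ is at most $md$. Hence $n\le md+|Z|-1\le(|G|-1)d$. ∎

For comparison, the bound from [R2] used in [Ga] is $d\ge n(p-1)/(p^{|G|-1}-1)$. Richman also proves sharper bounds when $k$ is the prime field.

### 6.2. Power sums and traces

Steps 1 and 3 need only the relations $\sigma w=w+u$ and $\sigma u=u$; the group need not be finite. Let $0<p\le r$. Let $GL_r(k)$ act on $r\times r$ matrices by conjugation, or let $S_r$ act on diagonal matrices. The two relations hold for a suitable $p$-cycle $\sigma$ and
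$$u=\operatorname{diag}(\underbrace{1,\dots,1}_{p},0,\dots,0),\qquad w=\operatorname{diag}(0,1,\dots,p-1,0,\dots,0).$$

At $(E_{11},u,\dots,u)$ the invariant $\operatorname{tr}(z_1\cdots z_N)$ equals $1$. By (3), every product (1) with at least two factors vanishes there. So this invariant is indecomposable for every $N$. This recovers the indecomposability results of [DKZ] for traces and of [BDDK] for noncommutative power sums.

### 6.3. Finite group schemes

Kemper, Liedtke and Ott [KLO] proved Noether's bound for linearly reductive finite group schemes. They also showed that the group schemes $\alpha_q$ admit no degree bound independent of the representation. Our argument gives this conclusion for every finite group scheme that is not linearly reductive.

We use two known facts about a finite group scheme $G$ over an algebraically closed field:

* If $G$ is not linearly reductive, then it contains $\mathbb Z/p$ or $\alpha_p$ [LMM, Lemma 2.3].
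* The coordinate ring $\mathcal O(G)$, with the left translation action, is a projective $G$-module [Ja, Chapter I.8].

**Proposition 4.** *Let $k$ be algebraically closed, and let $G\subset GL(V)$ be a finite subgroup scheme that is not linearly reductive. Then the tca $T(W)^G$ is not finitely generated. Moreover, the degrees needed to generate $k[V^n]^G$ are unbounded as $n\to\infty$.*

*Proof.* Let $D$ be $\sigma-1$ for a generator $\sigma$ of a subgroup $\mathbb Z/p$, or a generator of the Lie algebra of a subgroup $\alpha_p$. It is nonzero and nilpotent on $V$. Choose $u=Dw\ne0$ with $Du=0$. In both cases $D(w\otimes u\otimes\dots\otimes u)=u\otimes\dots\otimes u$, so (3) holds.

Let $b=(b_1,\dots,b_r)$ be a basis of $V$. The orbit map $G\to V^r$, $g\mapsto gb$, is a closed immersion. It gives an equivariant surjection
$$T(W^{\oplus r})\to k[V^r]\to\mathcal O(G).$$
By projectivity this has an equivariant linear section $s$. The image of $s$ lies in degrees at most some integer $c$.

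Choose $\ell\in W$ with $\ell(u)=1$. For each $n$, the function $(g,z_1,\dots,z_n)\mapsto\prod_i\ell(g^{-1}z_i)$ is an invariant in $\mathcal O(G)\otimes W^{\otimes n}$, with value $1$ at $(1,u,\dots,u)$. Its image under $s\otimes1$ is an invariant in
$$\bigoplus_{j\le c}(W^{\oplus r})^{\otimes j}\otimes W^{\otimes n}.$$
This image has value $1$ when each factor $W^{\oplus r}$ is evaluated at $b$ and the last $n$ factors at $u$. So one of its components is an invariant $f\in W^{\otimes(j+n)}$, with $j\le c$, such that
$$f(b_{i_1},\dots,b_{i_j},u,\dots,u)\ne0$$
for some $i_1,\dots,i_j$.

If $n>cd$, the argument of Step 3 shows that $f$ is not in the span of the products (1). This proves the first assertion. The second follows by taking multilinear components, as in Corollary 3. ∎
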